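\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Affine Toda Field Equations]{Almost Periodic Solutions of the Sinh-Gordon and Affine Toda Field Equations}
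\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Deift's question on almost periodicity in time for the real affine Toda field equations. This family of integrable wave equations contains the sinh-Gordon equation, the Tzitz\'eica equation and the periodic two-dimensional Toda lattice. For every simple Lie algebra, we prove that small quasiperiodic Cauchy data of finite smoothness with Diophantine frequency generate a solution that stays uniformly small and is almost periodic jointly in space and time.

The Lax operator splits locally into Dirac-type blocks. The inverse spectral part of the proof derives an explicit modulus of almost periodicity from conditions on the gaps of these blocks. It uses a maximum principle governed by the Cartan matrix in place of an Abel map.

The direct spectral part verifies these conditions by a KAM scheme that is uniform in the spectral parameter.
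\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long time behavior of the real affine Toda field equation
\begin{equation}\label{toda}
\phi_{tt}-\phi_{xx}+\sum_{i=0}^r n_i\alpha_i\,e^{\alpha_i\cdot\phi}=0,\qquad \phi:\R^2\to\R^r .
\end{equation}
Here $\alpha_1,\dots,\alpha_r$ are the simple roots of a complex simple Lie algebra $\g$, $-\alpha_0$ is the highest root, and the positive integers $n_i$ are fixed by $n_0=1$ and $\sum n_i\alpha_i=0$. For $\g=\mathfrak{sl}_N$ this is the periodic two-dimensional Toda lattice
\[
(\partial_t^2-\partial_x^2)\phi_n=e^{\phi_{n-1}-\phi_n}-e^{\phi_n-\phi_{n+1}},\qquad n\in\Z/N\Z,\quad \textstyle\sum_n\phi_n=0 .
\]
The case $N=2$ is the sinh-Gordon equation. The case $N=3$, $\phi=(u,0,-u)$ is the Tzitz\'eica (Bullough--Dodd) equation $u_{tt}-u_{xx}+e^u-e^{-2u}=0$. These equations arise in surface geometry and are basic models of relativistic field theory \cite{BCDS}.

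Lax pairs for \eqref{toda} were found by Mikhailov--Olshanetsky--Perelomov \cite{MOP}, and Krichever \cite{Kr} constructed finite gap solutions of the two-dimensional Toda lattice. The sinh-Gordon equation with periodic data was studied by McKean \cite{McK}; see also Kappeler--Widmer \cite{KW}. For nondecaying data, global existence follows from finite speed of propagation. The energy inequality does not, however, give any bound that is uniform in time when the data are not periodic.

McKean--Trubowitz \cite{MT} proved that spatially periodic KdV solutions are almost periodic in time, and Deift \cite{D1,D2} asked whether this persists for almost periodic data. For small analytic quasiperiodic data with Diophantine frequency the answer is positive. This is due to Binder--Damanik--Goldstein--Luki\'c \cite{BDGL} for KdV, to Fillman--Li--Luki\'c--Zhou \cite{FLLZ} for the defocusing NLS, and to Li--Luki\'c \cite{LL} for the defocusing mKdV equation. See \cite{BDLV,LYZZ} for the Toda lattice and \cite{EVY,Z1} for hierarchies and weaker spectral hypotheses. Some restriction on the data is needed, by the counterexamples of Chapouto--Killip--Vi\c{s}an \cite{CKV} and Zhang \cite{Z2}.

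In all these positive results the Lax operator is a Schr\"odinger, Jacobi or Dirac operator. To our knowledge, the question has been open for every equation \eqref{toda}, including sinh-Gordon. We answer it for small quasiperiodic data and all $\g$. We state this result first, and then its inverse and direct spectral components.

\subsection{The main result: small quasiperiodic data}
Let $\T=\R/2\pi\Z$. We take Cauchy data
\begin{equation}\label{data}
\phi(x,0)=f_0(\omega x),\qquad \phi_t(x,0)=f_1(\omega x),\qquad f_0,f_1:\T^d\to\R^r .
\end{equation}
Throughout, $\omega\in\R^d$ is Diophantine: for some $\kappa>0$ and $\tau\ge d$,
\begin{equation}\label{DC}
|k\cdot\omega|\ge\kappa|k|^{-\tau},\qquad k\in\Z^d\setminus\{0\}.
\end{equation}
Write $\br k=1+|k|$ and $\Phi=(\phi,\phi_x,\phi_t)$. Let $m_1^2,\dots,m_r^2$ be the eigenvalues of the mass matrix $\sum n_i\,\alpha_i\otimes\alpha_i$.

\begin{theorem}\label{main}
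Let $\g$ be any complex simple Lie algebra, let $\omega$ satisfy \eqref{DC}, and let $s\ge403\tau$ be an integer. There is $\epsilon_*>0$ such that if
\[
\|f_0\|_{C^s}+\|f_1\|_{C^s}\le\epsilon,\qquad 0<\epsilon\le\epsilon_*,
\]
then the solution of \eqref{toda}, \eqref{data} is Bohr almost periodic on $\R^2$, together with its first derivatives. More precisely, the following hold with $\varsigma=\epsilon^{1/30}$.
\begin{enumerate}
\item[(a)] $\sup_{\R^2}|\Phi|\le\varsigma$.
\item[(b)] There are real $\Omega_{j,k}$ with $\big|\Omega_{j,k}-\sqrt{m_j^2+(k\cdot\omega)^2}\big|\le\varsigma$ such that, with the phases $\vartheta_{j,k}(x,t)=(k\cdot\omega)x+\Omega_{j,k}t$,
\begin{equation}\label{modulus}
\sup_{\R^2}|\Phi(\cdot+p)-\Phi|\le\varsigma\sum_{j=1}^r\sum_{k\in\Z^d}\br k^{-10\tau}\Big|\sin\frac{\vartheta_{j,k}(p)}2\Big|\qquad\text{for all }p\in\R^2 .
\end{equation}
\item[(c)] There is a continuous $\mathcal U:\T^\infty\to\R^{3r}$ with $\Phi(p)=\mathcal U\big((\vartheta_{j,k}(p))_{j,k}\big)$.
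\end{enumerate}
\end{theorem}

\subsection{Inverse spectral theory in higher rank}
The positive results for quasiperiodic data quoted above rest on function theory in the complement of one real spectrum, as developed by Sodin--Yuditskii \cite{SY}. The Lax operator of \eqref{toda} is $\g$-valued and has two poles in the spectral parameter $e^z$. Its resonances lie on several parallel lines in the $z$-plane.

For small data we split off $2\times2$ systems of Dirac type near these lines. Up to symmetry there are $r$ of them, and we call them the \emph{blocks} of the data. Each block has gaps $G_k$, $k\in\Z^d$, labelled by the rotation number. We impose the conditions
\begin{align}
|G_k|&\le\eta\br k^{-38\tau},\label{small}\\
\dist(G_k,G_l)&\ge c_*\br k^{-5\tau}\qquad(l\ne k,\ |l|\le|k|).\label{sep}
\end{align}
They play the role of the conditions of Craig \cite{Craig}. Reflectionless blocks are introduced in Definition~\ref{refl}.

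\begin{theorem}\label{inverse}
There is $\delta_0>0$, and for each $c_*>0$ there are $\eta_0,C>0$, with the following property. Let $f_0\in C^2$, $f_1\in C^1$ and $\sup_x|\Phi(x,0)|<\delta_0$. Suppose that every block is reflectionless and satisfies \eqref{small}, \eqref{sep} with $0<\eta\le\eta_0$. Then {\rm(a)--(c)} of Theorem~\ref{main} hold with $\varsigma=C\eta^{1/3}$.
\end{theorem}

\begin{remark}
Three points separate this problem from the rank one theory.
\begin{enumerate}
\item A block exists only in a strip and depends nonlinearly on $z$, so the usual parametrization of an isospectral torus is unavailable. We work instead with the transfer matrix over a space-time shift $p$, corrected by its Floquet exponent. It jumps only across the gaps, and the jump across a gap carries the factor $\sin(\vartheta_{j,k}(p)/2)$.
\item The corrected transfer matrix must be bounded uniformly in $p$, and here the blocks interact. Each fundamental representation yields one inequality. The resulting system closes because the inverse Cartan matrix is positive.
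\item Gaps of different blocks may overlap, and the product of their edge singularities need not be integrable. We remove the singularities block by block. No nonresonance condition between the masses is needed.
\end{enumerate}
\end{remark}

Some ingredients are adapted from earlier work. The product formula in Lemma~\ref{product} is a local form of the one in \cite{Craig}. Its expression through Schur functions, and the device of rotating those functions to reach a second matrix element, follow \cite{FLLZ}. The transport of Weyl solutions in time goes back to Rybkin \cite{Ry}. For NLS, Zhang \cite{Z1} also reads off the frequencies from jumps across the gaps. Our block reduction is a convergent partial version of the formal diagonalization of Drinfeld--Sokolov \cite{DS}.

\subsection{Direct spectral theory of the blocks}

\begin{theorem}\label{direct}
Under the hypotheses of Theorem~\ref{main}, every block is reflectionless and satisfies \eqref{small}, \eqref{sep} with $\eta=\epsilon^{1/9}$ and with $c_*>0$ independent of $\epsilon$.
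\end{theorem}

The proof uses the removal of resonances of Moser--P\"oschel \cite{MP} and Eliasson \cite{El}, in a smooth form close to that of Fayad--Krikorian \cite{FK}. Gap estimates from quantitative almost reducibility were obtained for Schr\"odinger operators in \cite{LYZZ,CGH} and for analytic Dirac operators in \cite{FLLZ}. Our perturbation depends on $z$, is finitely smooth, and does not decay as $\Re z\to\pm\infty$, so we give a full proof.

\subsection{Further remarks}
The equations of twisted affine type are restrictions of \eqref{toda} to fixed spaces of diagram symmetries \cite{OT}, so they are covered as well. We have not optimized the numerical exponents, and we make no claim about large data. The reality of the exponentials in \eqref{toda} matters: the sine-Gordon equation has spatially periodic homoclinic solutions \cite{EFM}, which are not almost periodic in time.

\subsection{Outline}
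Section~\ref{s:back} recalls the Lax pair and the Lie theory we need, and Section~\ref{s:block} constructs the blocks. Section~\ref{s:pot} develops the function theory of a single block. Sections~\ref{s:trace} and \ref{s:floq} prove the uniform bound and the estimate \eqref{modulus}. Section~\ref{s:kam} contains the direct spectral theory, and Section~\ref{s:proofs} completes the proofs. Two perturbative constructions are carried out in the appendix.

\section{Background on Affine Toda Equations}\label{s:back}

Constants $C,c>0$ may depend on $\g,\omega,\kappa,\tau$ and, in Sections~\ref{s:pot}--\ref{s:floq}, on $c_*$. They do not depend on the small parameters $\epsilon,\delta,\eta$, on space-time points and shifts, or on the time interval.

\subsection{The Cauchy Problem}
The potential energy $\sum n_i(e^{\alpha_i\cdot\phi}-1)$ is nonnegative by convexity. The energy inequality on truncated light cones therefore bounds $\phi$ on compact sets. With the standard local theory, this gives a unique global $C^2$ solution, depending continuously on data in $C^2_{\rm loc}\times C^1_{\rm loc}$.

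Apply this to all the data $f_i(\theta+\omega x)$, $\theta\in\T^d$. Then $\phi$ becomes a function of $q=(\theta,t)\in\T^d\times\R$, continuous together with its derivatives of order at most two in $\partial_x=\omega\cdot\partial_\theta$ and $\partial_t$. A shift $p=(x,t_1)\in\R^2$ acts by $q+p=(\theta+\omega x,t+t_1)$. \emph{A prime always denotes evaluation at $q+p$ instead of $q$.} We also use the norms
\[
|f|_0=\sum_k|\hat f(k)|,\qquad |f|_S=\sum_k\br k^S|\hat f(k)|,\qquad S=400\tau .
\]

\subsection{The Zero Curvature Representation}
Let $\g_\R$ be the split real form of $\g$ with Cartan subalgebra $\mathfrak a=\R^r$, and let $X\mapsto X^\sharp$ be its conjugation. Let $X\mapsto-X^*$ be a compact conjugation commuting with $\sharp$, with $*$ the identity on $\mathfrak a$. Let $\mathbf G$ be the simply connected group of $\g$. Each representation is given a Hermitian product for which $*$ is the adjoint.

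Choose root vectors $e_i\in\g_\R$ for $\alpha_i$ with $[e_i,e_i^*]=n_i\alpha_i$, and put $E=\sum_{i=0}^re_i$. Then $[E,E^*]=0$. For $z=\xi+iy$ define $U=U_x\,dx+U_t\,dt$ by
\begin{equation}\label{lax}
\begin{aligned}
U_x&=-\tfrac12\phi_t+\tfrac12\big(e^ze^{\ad\phi/2}E+e^{-z}e^{-\ad\phi/2}E^*\big),\\
U_t&=-\tfrac12\phi_x+\tfrac12\big(e^ze^{\ad\phi/2}E-e^{-z}e^{-\ad\phi/2}E^*\big).
\end{aligned}
\end{equation}
Subscripts $x,t$ on a one-form denote its components. Equation \eqref{toda} is equivalent to $\partial_tU_x-\partial_xU_t+[U_x,U_t]=0$. Hence the system $du=Uu$ has a transfer matrix $T=T(q,p,z)\in\mathbf G$ from $q$ to $q+p$, entire in $z$. We write $\Lambda$ for $U$ at $\phi\equiv0$.

A gauge transformation $Q$ replaces $U$ by $U^Q=Q^{-1}UQ-Q^{-1}dQ$ and $T$ by $Q'^{-1}TQ$. For any constant $\Lambda$,
\begin{equation}\label{gauge}
(\Lambda+V)^{\exp X}=\Lambda+e^{-\ad X}V-\mathcal E(X)\big(dX-[\Lambda,X]\big),\qquad \mathcal E(X)=\frac{1-e^{-\ad X}}{\ad X}.
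\end{equation}

\subsection{The Coxeter Plane}
Let $h=\sum n_i$ be the Coxeter number, and set
\[
a=\frac\pi{2h},\qquad \cL_n=\{z:y=2an\},\quad n\in\Z .
\]
Let $H_0\in\mathfrak a$ satisfy $\alpha_i\cdot H_0=1$ for $i\ge1$, and let $\nu$ be conjugation by the unitary element $\exp(2\pi iH_0/h)$. Then $\nu^h=1$, $\nu E=e^{2\pi i/h}E$, and
\begin{equation}\label{sym}
\nu U(z)=U(z+4ai),\qquad U(z)^\sharp=U(\bar z).
\end{equation}
We use two classical results. For their use with Toda equations, compare \cite{Fr,GH}.

\begin{theorem}[Kostant \cite{Ko}]
The element $E$ is regular semisimple, and $\nu$ acts as a Coxeter element on the Cartan subalgebra $\h$ that centralizes $E$.
\end{theorem}

\begin{theorem}[Coxeter, Steinberg; see {\cite[\S\S3.16--3.19]{Hu}}]\label{steinberg}
Let $r\ge2$. A Coxeter element has $e^{2\pi i/h}$ as a simple eigenvalue. The root hyperplanes cut the corresponding real plane into $2h$ equal sectors. Each open sector lies in a Weyl chamber, whose simple roots split into two sets of mutually orthogonal roots. These sets are exactly the positive roots vanishing on the two boundary rays.
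\end{theorem}

From now on, roots and weights refer to $\h$. Since $\ad E$ is normal, $\h^*=\h$ and $\beta(E^*)=\overline{\beta(E)}$ for each root $\beta$. Thus
\begin{equation}\label{re}
\Re\beta(\Lambda_x(z))=\cosh\xi\,\Re\big(e^{iy}\beta(E)\big).
\end{equation}
Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.

\begin{lemma}\label{levi}
The quantity \eqref{re} can vanish only on the lines $\cL_n$. Let $\beta_1,\dots,\beta_r$ be the simple roots of the system on which it is positive for $0<y<2a$. There is a partition $\{1,\dots,r\}=J_0\sqcup J_1$ such that, for $n=0,1$, it vanishes on $\cL_n$ exactly for the roots $\pm\beta_j$, $j\in J_n$, and these $\beta_j$ are mutually orthogonal. The centralizer of $E+E^*$ is
\[
\mathfrak l=\mathfrak z\oplus\bigoplus_{j\in J_0}\mathfrak s_j,
\]
where $\mathfrak z\subset\h$ is its center and $\mathfrak s_j$ is the $\mathfrak{sl}_2$ of $\beta_j$. One can identify $\mathfrak s_j$ with $\mathfrak{sl}_2(\C)$ so that $\beta_j^\vee=\sigma_3$, $*$ is the adjoint, and $A^\sharp=\sigma_1\bar A\sigma_1$. The real form of $\mathfrak s_j$ is then $\mathrm{su}(1,1)$.
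\end{lemma}

\begin{proof}
The real symmetric element $E+E^*$ is conjugate in $\g_\R$ to an element of $\mathfrak a$, so $\mathfrak l\cap\g_\R$ is split. Let $r\ge2$. Then this algebra contains $E-E^*\ne0$, which has imaginary eigenvalues. It is therefore not a split Cartan subalgebra, and $E+E^*$ is singular. The vectors $e^{iy}E+e^{-iy}E^*$ trace a circle in the plane of Theorem~\ref{steinberg}, with angle $y$. Hence the boundary rays are at $y\in2a\Z$, and the assertions about roots follow. For $r=1$ we have $E^*=\pm E$, and they are immediate, with one of $J_0,J_1$ empty.

As $\mathfrak l\cap\g_\R$ is split, each $\mathfrak s_j$ is $\sharp$-stable with noncompact real form. Since $E^\sharp=E$ and $\beta_j(E)\in i\R\setminus\{0\}$, the isometry $\sharp$ exchanges the root spaces of $\pm\beta_j$. For a standard root vector $e$ this forces $e^\sharp=\pm e^*$. The minus sign would give the compact form.
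\end{proof}

We have $m_j=|\beta_j(E)|$ after relabelling the masses \cite{Fr}. For $j\in J_0$, positivity for small $y>0$ gives $\beta_j(E)=-im_j$.

\begin{remark}\label{lines}
We carry out all local constructions near $\cL_0$. The form $U(z+2ai)$ is again of type \eqref{lax}, with $e_i$ replaced by $e^{i\pi/h}e_i$ and $\g_\R$ by its conjugate under $\exp(\pi iH_0/h)$. So the same constructions apply near $\cL_1$, with $J_0$ and $J_1$ exchanged. Near the remaining lines we define all objects by applying powers of $\nu$, according to \eqref{sym}. They are then $2\pi i$-periodic in $z$.
\end{remark}

\section{Reduction to Dirac-Type Blocks}\label{s:block}

Let $\mathcal I\ni0$ be a time interval such that $|\Phi|\le\delta\le\delta_0$ on $\T^d\times\mathcal I$. The constant $\delta_0=\delta_0(\g)$ is chosen small enough for the arguments of this section.

\subsection{The Blocks}
The following is proved in Appendix~\ref{a:block}.

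\begin{prop}\label{block}
For $|y|<7a/4$ there is a gauge transformation $Q(q,z)\in\mathbf G$, holomorphic in $z$ and satisfying $Q(\bar z)=Q(z)^\sharp$, such that $U^Q$ takes values in $\mathfrak l$. At time $t$ it depends only on $\Phi(\cdot,t)$. Uniformly in $q$ and $y$:
\begin{enumerate}
\item[(a)] $Q=I+O(\delta)$ and $U^Q=\Lambda+O(\delta)$, for all $\xi$;
\item[(b)] as $\xi\to\pm\infty$, $Q\to e^{\pm\phi/2}$ and the $\h$-component of $U^Q-\Lambda$ tends to $0$;
\item[(c)] under the hypotheses of Theorem~\ref{main}, $|U_x^Q-\Lambda_x|_S\le C\epsilon$ at $t=0$, for all $\xi$.
\end{enumerate}
\end{prop}

Write $U^Q=U^{\mathfrak z}+\sum_{j\in J_0}A^{(j)}$ according to Lemma~\ref{levi}. The flat connections $A^{(j)}$, together with those for $j\in J_1$ near $\cL_1$, are the \emph{blocks}. We denote their transfer matrices by $T_j$, and often omit $j$ when discussing one block. Thus
\begin{equation}\label{dirac}
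A_x=-\tfrac{im}2\sinh z\,\sigma_3+F_x,\qquad A_t=-\tfrac{im}2\cosh z\,\sigma_3+F_t .
\end{equation}
Here $F$ is $\mathrm{su}(1,1)$-valued for real $z$, and $\|F\|+\|\partial_zF\|\le C\delta$ for $|y|\le3a/2$. We work in this smaller strip.

\subsection{Schur Functions}
Let $0<y\le3a/2$ and put $[u]=|u_1|^2-|u_2|^2$. We have $\sigma_3A_x+A_x^*\sigma_3=m\cosh\xi\sin y\,I+O(\delta y)$, and the same holds for $A_t$ with $\sinh\xi$ in place of $\cosh\xi$. So solutions of $du=Au$ satisfy
\begin{equation}\label{cone}
\partial_x[u]\ge c\,y\cosh\xi\,|u|^2,\qquad |\partial_t[u]|\le C\,\partial_x[u].
\end{equation}
By the cone criterion, the $x$-equation is uniformly hyperbolic. Its unstable and stable lines are spanned by $(1,s_+)^\top$ and $(s_-,1)^\top$, where the \emph{Schur functions} $s_\pm(q,z)$ are continuous in $q$, holomorphic in $z$, and satisfy $|s_\pm|<1$. Transfer over a fixed time is bounded in $\theta$, so these lines are invariant under all $T_j(q,p)$.

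Integrating \eqref{cone} over $x<0$ gives $1-|s_+|^2\ge c(z)>0$ for all $q$. The Riccati equations read $\partial_xs_\pm=\pm im\sinh z\,s_\pm+O(\delta)$, and their bounded solutions obey
\begin{equation}\label{ssmall}
|s_\pm|\le\frac{C\delta}{y\cosh\xi}.
\end{equation}
With $\Delta=1-s_+s_-$, define
\[
\Psi_j=\begin{pmatrix}1&s_-/\Delta\\ s_+&1/\Delta\end{pmatrix},\qquad
\Pi_j=\frac1\Delta\begin{pmatrix}1&-s_-\\ s_+&-s_+s_-\end{pmatrix},\qquad
\cD_j=A_{11}+A_{12}s_+ .
\]
Then $\Pi_j$ is the unstable projection, and $\cD_j=d\log u_1$ for an unstable solution $u$. Extend these objects to $y<0$ by $\Psi_j(\bar z)=\Psi_j(z)^\sharp$, $\Pi_j(\bar z)=\Pi_j(z)^\sharp$ and $\cD_j(\bar z)=\overline{\cD_j(z)}$. On both sides of the axis, $\Pi_j$ is the unstable projection and
\begin{equation}\label{R}
A^{\Psi_j}=\sgn(y)\cD_j\sigma_3,\qquad R_j:=\Psi_j\sigma_3\Psi_j^{-1}=\sgn(y)(2\Pi_j-I).
\end{equation}

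The \emph{frame} $\Psi=Q\prod_{j\in J_0}\Psi_j$ transforms $U$ into an $\h$-valued form $\cD=\Lambda+O(\delta)$. By Proposition~\ref{block}(b) and \eqref{ssmall}, uniformly in $q$,
\begin{equation}\label{ends}
\Psi\to e^{\pm\phi/2},\qquad \cD-\Lambda\to0\qquad(y=a/2,\ \xi\to\pm\infty).
\end{equation}

\begin{lemma}\label{overlap}
For $a/2\le y\le3a/2$, the frames belonging to $\cL_0$ and $\cL_1$ differ by a right factor $e^H$, with $H\in\h$ and $H=O(\delta)$.
\end{lemma}

\begin{proof}
By \eqref{ssmall} the factor is $M=I+O(\delta)$. For constant $H_1\in\h$, the function $X=\Ad(M)H_1$ is a bounded solution of $\partial_xX=[\cD_x,X]$. Since $|\Re\beta(\cD_x)|\ge c$ for every root $\beta$, its root components vanish. So $M$ normalizes $\h$. It is close to $I$, and hence has the stated form.
\end{proof}

\subsection{Rotation Number and Gaps}
Let $t=0$ and $z=\xi\in\R$. A matrix $\left(\begin{smallmatrix}-i\mu&\zeta\\ \bar\zeta&i\mu\end{smallmatrix}\right)\in\mathrm{su}(1,1)$ moves $u_2/u_1=e^{i\psi}$ with angular velocity
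\begin{equation}\label{angle}
\partial_x\psi=2\mu-2\Im(\zeta e^{i\psi}).
\end{equation}
The rotation number $\rho=\lim\psi(x)/x$ exists, is independent of $\theta$ and $\psi(0)$, and is continuous in the coefficients \cite{JM}. For \eqref{dirac}, the $\xi$-derivative of the angular velocity is at least $c$. So $\rho(\xi)=m\sinh\xi+O(\delta)$ is continuous and nondecreasing. Put
\[
[\xi_k^-,\xi_k^+]=\rho^{-1}(k\cdot\omega),\qquad G_k=(\xi_k^-,\xi_k^+),\qquad \gamma_k=|G_k|,\qquad \Sigma=\R\setminus\bigcup_kG_k .
\]
Note that $e^{|\xi|}\le C\br k$ on $[\xi_k^-,\xi_k^+]$. Let $L(z)$ be the Lyapunov exponent of $A_x$ at $t=0$.

\begin{definition}\label{refl}
A block is \emph{reflectionless} if, at $t=0$, the $x$-equation is uniformly hyperbolic in every gap, and for a.e.\ $\xi\in\Sigma$ we have $L(\xi+i0)=0$ and
\begin{equation}\label{rl}
s_-(\xi+i0)=\overline{s_+(\xi+i0)},\qquad |s_+(\xi+i0)|<1,\qquad\text{for a.e. }\theta .
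\end{equation}
\end{definition}

\section{Function Theory of a Reflectionless Block}\label{s:pot}

In Sections~\ref{s:pot}--\ref{s:floq} we assume the hypotheses of Theorem~\ref{inverse}, with $\eta_0$ small. By Fubini's theorem, fix $\theta_*$ at which \eqref{rl} holds for every block and a.e.\ $\xi\in\Sigma$. Let $\mathcal O=\{(\theta_*+\omega x,t):x\in\R,\ t\in\mathcal I\}$, a dense subset of $\T^d\times\mathcal I$.

The transfer matrices $T_j$ are holomorphic in the whole strip and lie in $\mathrm{SU}(1,1)$ for real $z$. Thus, for a.e.\ $\xi\in\Sigma$, \eqref{rl} holds at every $q\in\mathcal O$, and so
\begin{equation}\label{match}
\Pi_j(\xi-i0)=I-\Pi_j(\xi+i0).
\end{equation}
Likewise $\Pi_j'=T_j\Pi_jT_j^{-1}$ shows that $\Pi_j$ is holomorphic across the gaps at every $q$. There $\Pi_j=\Pi_j^\sharp$, so $|s_\pm|=1$.

\subsection{The Product Formula}
Sums and products over $k$ in this section run over nonempty gaps. Put
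\[
d_k(z)=\min_\pm|z-\xi_k^\pm|,\qquad W(z)=\prod_k\Big(1+\frac{\gamma_k}{d_k(z)}\Big)^{1/2}.
\]

\begin{lemma}\label{product}
For all $q\in\T^d\times\mathcal I$ and all $z\notin\Sigma$ with $|y|\le3a/2$, we have $\|\Pi_j(q,z)\|\le CW(z)$.
\end{lemma}

\begin{proof}
By symmetry, continuity and \eqref{ssmall}, it suffices to bound $1/\Delta$ for $q\in\mathcal O$ and $0<y\le a$. Let $\mathcal F=(1-s_+)(1-s_-)/\Delta$. Since
\[
\frac2{\mathcal F}=\frac{1+s_+}{1-s_+}+\frac{1+s_-}{1-s_-},
\]
we have $\Re\mathcal F>0$ for $y>0$. By \eqref{rl}, $\arg\mathcal F(\xi+i0)=0$ a.e.\ on $\Sigma$. The function $i\mathcal F$ is linear in $\Pi_j$, so it is holomorphic across each gap. It is real there, and hence strictly increasing. So for some $\mu_k\in[\xi_k^-,\xi_k^+]$, $\arg\mathcal F$ equals $\pi/2$ on $(\xi_k^-,\mu_k)$ and $-\pi/2$ on $(\mu_k,\xi_k^+)$. Define $g$ by
\[
\log\mathcal F(z)=g(z)+\frac1\pi\int_\R\frac{\arg\mathcal F(u+i0)}{u-z}\,du,
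\qquad\text{so that}\qquad
\mathcal F=e^g\prod_k\frac{z-\mu_k}{\sqrt{(z-\xi_k^-)(z-\xi_k^+)}}.
\]
Then $|\Im g|\le\pi$, with boundary values zero a.e. By reflection, $g$ is holomorphic for $|y|<3a/2$, and $|\partial_zg|\le C$ for $|y|\le a$. On $y=a$ we have $|g|\le C$, by \eqref{ssmall} and \eqref{small}. Hence $|g|\le C$ for $|y|\le a$, and $|\mathcal F|\le CW$.

The same argument applies to the rotated pair $(-s_+,-s_-)$. The two functions $\mathcal F$ add up to $4/\Delta-2$.
\end{proof}

\subsection{A Maximum Principle}
For $y\ge0$ let $u(z)=\Re(e^{-i\pi/12}z^{-1/3})$. Then $u\asymp|z|^{-1/3}$ and $|\nabla u|\le|z|^{-4/3}$. On the positive axis, $\partial_yu=-\frac13\sin(\frac\pi{12})\xi^{-4/3}$. Put
\begin{gather*}
\varrho_k=\eta\br k^{-36\tau},\qquad b_k=\br k^{3\tau}\varrho_k^{1/3}=\eta^{1/3}\br k^{-9\tau},\\
v(z)=1+\sum_kb_k\big(u(z-\xi_k^-)+u(\xi_k^+-\bar z)\big),\qquad w(\xi)=1+\sum_kb_k\,d_k(\xi)^{-2/3}.
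\end{gather*}
The function $v$ is harmonic for $y>0$ and comparable to $1+\sum b_kd_k^{-1/3}$. For $y\ge a/2$ we have $v+|\nabla v|\le C$.

\begin{lemma}\label{barrier}
\begin{enumerate}
\item[(a)] $W(z)\le Cv(z)^2\le Cw(\xi)$ for $y\ge0$. On $G_k$,
\begin{equation}\label{ratio}
W^{1/2}/v\le C\br k^{-\tau/2}(d_k/\varrho_k)^{1/12}.
\end{equation}
\item[(b)] $\int_n^{n+1}w\le C$ for all $n$, and $\int_{G_k}w(\xi)e^{2|\xi|}d\xi\le C\eta^{1/3}\br k^{-10\tau}$.
\item[(c)] $\partial_yv\le-c/\eta$ on every gap.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z\notin\Sigma$, and call $k$ \emph{close} if $d_k(z)\le\varrho_k$. There are finitely many close indices. The others contribute a bounded factor to $W$, because $\sum\gamma_k/\varrho_k\le\sum\br k^{-2\tau}$.

If close indices exist, let $k$ be one with $|k|$ maximal. If $z\in G_l$, then $k=l$ by \eqref{sep}. In general, \eqref{sep} shows that $\xi$ has distance at least $\frac12c_*\br k^{-5\tau}$ from the gaps $G_l$ with $l\ne k$, $|l|\le|k|$. These gaps are disjoint and have total length at most $1$. Summing over them,
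\[
\sum_l\log\Big(1+\frac{\gamma_l}{d_l(z)}\Big)\le\sum_l\int_{G_l}\frac{du}{|u-\xi|}\le2\log\big(C\br k^{5\tau}\big).
\]
So $W\le C\br k^{5\tau}(\varrho_k/d_k)^{1/2}$. Since $v\ge c\br k^{3\tau}(\varrho_k/d_k)^{1/3}$, \eqref{ratio} holds at $z$ with this $k$. Thus $W\le Cv^2$ off $\Sigma$, and on $\Sigma$ by letting $y\downarrow0$. The Cauchy--Schwarz inequality gives $v^2\le Cw$.

(b) The first bound is immediate. On $G_k$ we have $d_l\ge c_*\br k^{-5\tau}\br l^{-5\tau}$ for $l\ne k$. Hence
\[
\int_{G_k}w\le C\gamma_k^{1/3}+C\gamma_k\br k^{4\tau}\le C\eta^{1/3}\br k^{-12\tau},
\]
while $e^{2|\xi|}\le C\br k^2$ there.

(c) By the same bound on $d_l$, on $G_k$ we have
\[
\partial_yv\le-c\,b_k\varrho_k^{-4/3}+C\br k^{7\tau}\sum_lb_l\br l^{7\tau}\le(-c/\eta+C)\br k^{7\tau}.\qedhere
\]
\end{proof}

\begin{prop}\label{max}
Let $f\ge0$ be $4ai$-periodic, $C^1$ and subharmonic on $\C\setminus(\Sigma+4ai\Z)$. Suppose that $f^2/W$ is bounded on $\{|y|\le2a\}\setminus\Sigma$ and that
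\[
\limsup_{y\to0}f(\xi+iy)^2\le MW(\xi)\qquad\text{for a.e. }\xi\in\Sigma .
\]
Then $f^2\le CMw(\xi)$ everywhere, and $f^2\le CM$ for $a/2\le|y|\le2a$. The constant $C$ does not depend on the bound for $f^2/W$.
\end{prop}

\begin{proof}
On $0\le y\le4a$ let $\tilde v(z)=v(z)+v(\bar z+4ai)$, which is symmetric about $y=2a$. Choose $M_0=C\sqrt M$ with $(MW)^{1/2}\le M_0\tilde v$. Let $M_1$ be the larger of $M_0$ and the supremum of $f/\tilde v$ over the gaps. This is finite.

The function $(f-M_1\tilde v)_+$ is subharmonic in $0<y<4a$ and bounded on closed substrips. It is dominated by a multiple of $w(\xi)$ and tends to zero a.e.\ on both edges. Apply the Poisson inequality in substrips and use dominated convergence. This gives $f\le M_1\tilde v$.

Suppose $M_1>M_0$. By \eqref{ratio}, $f/\tilde v$ tends to zero at the edges of each gap, and uniformly on $G_k$ as $|k|\to\infty$. So $f(\xi_0)=M_1\tilde v(\xi_0)$ at some point $\xi_0$ of a gap. Periodicity and Lemma~\ref{barrier}(c) give
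\[
f(\xi_0\pm iy)\le M_1\tilde v(\xi_0+iy)\le f(\xi_0)-M_1y
\]
for small $y>0$. This contradicts differentiability at $\xi_0$. Hence $f\le M_0\tilde v$.
\end{proof}

\subsection{Removing the Jump}

\begin{lemma}\label{cauchy}
Let $X$ be a holomorphic matrix function on $0<|y|<3a/2$ with $\|X\|\le Cw(\xi)$. Assume that $X(\xi\pm i0)$ exist a.e., and that the jump $J=X(\cdot+i0)-X(\cdot-i0)$ satisfies $\int\|J\|e^{2|\xi|}d\xi\le\cJ\le1$. Then there is a holomorphic $\widehat X$ on $|y|<5a/4$ with $\|\widehat X\|\le C$ and
\[
\|X-\widehat X\|\le C\cJ e^{-2|\xi|}\qquad\text{for }a/2\le|y|<5a/4 .
\]
\end{lemma}

\begin{proof}
Put
\[
\widehat X(z)=X(z)-\frac1{2\pi i}\int_\R\frac{e^{-(u-z)^2}}{u-z}J(u)\,du .
\]
By Stokes' formula and dominated convergence, both terms have distributional $\bar\partial$-derivative $\frac i2J\,d\xi$ on the real axis. So $\widehat X$ is holomorphic for $|y|<3a/2$. Its area integrals over rectangles of unit length are at most $C$, and the mean value property bounds it for $|y|<5a/4$. The last estimate follows from $e^{-(u-\xi)^2}\le Ce^{2|u|-2|\xi|}$.
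\end{proof}

\section{Trace Formula and Uniform Bounds}\label{s:trace}

The next lemma recovers $\Phi$ from the behavior at the two ends $\xi\to\pm\infty$. Write $\partial_\pm=\partial_x\pm\partial_t$.

\begin{lemma}\label{trace}
Fix $p$ and $X_0\in\{I,\ad E\}$. Let $X(q,z)\in\operatorname{End}\g$ be defined for $q,q+p\in\mathcal O$ and $z\notin\bigcup\cL_n$, and be $2\pi i$-periodic in $z$. Assume:
\begin{enumerate}
\item[(i)] $\partial_xX=(\ad U_x')X-X\ad U_x$;
\item[(ii)] $X(q,\xi+ia/2)\to X^\pm:=e^{\pm\ad\phi'/2}X_0e^{\mp\ad\phi/2}$ as $\xi\to\pm\infty$;
\item[(iii)] for each $q$ and $n$ there is a bounded holomorphic $\widehat X_n$ on $|y-2an|<5a/4$ such that $\|X-\widehat X_n\|\le\cJ e^{-2|\xi|}$ for $a/2\le|y-2an|\le a$.
\end{enumerate}
Then
\[
\|X^+-X^-\|+\|(\ad\partial_\pm\phi')X_0-X_0\ad\partial_\pm\phi\|\le C\cJ .
\]
\end{lemma}

\begin{proof}
Use the variable $\lambda=e^z$. Define $\widehat X=\widehat X_n$ in the sector $|\arg\lambda-2an|<a$, for $0\le n<2h$. This function is bounded. On the union $\Gamma$ of the $2h$ separating rays it has a jump $J$ with $\|J(\mu)\|\le2\cJ\min(|\mu|^2,|\mu|^{-2})$. The difference
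\[
\widehat X(\lambda)-\frac1{2\pi i}\int_\Gamma\frac{J(\mu)}{\mu-\lambda}\,d\mu
\]
has vanishing $\bar\partial$-derivative on $\C$ and bounded averages over unit discs, so it is constant. On the ray $\arg\lambda=a/2$ we have $|\mu-\lambda|\ge c(|\mu|+|\lambda|)$ for $\mu\in\Gamma$. Together with (ii) and (iii) this gives
\[
X^--X^+=\frac1{2\pi i}\int_\Gamma J(\mu)\frac{d\mu}\mu,\qquad \|X(\xi+ia/2)-X^\pm\|\le C\cJ e^{\mp\xi}.
\]
In particular $\|X^+-X^-\|\le C\cJ$.

Let $\widetilde X=e^{-\ad\phi'/2}Xe^{\ad\phi/2}=X_0+O(\cJ e^{-\xi})$ on $y=a/2$. It satisfies (i) with $U_x$ replaced by
\[
U_x^{\exp(\phi/2)}=\tfrac12e^zE-\tfrac12\partial_+\phi+O(e^{-\xi}).
\]
Since $X_0$ commutes with $\ad E$, as $\xi\to+\infty$ we have, uniformly in $x$,
\[
\partial_x\widetilde X=-\tfrac12\big((\ad\partial_+\phi')X_0-X_0\ad\partial_+\phi\big)+O(\cJ)+o(1).
\]
Average over an $x$-interval, let $\xi\to+\infty$, and then shrink the interval to a point. This proves the bound for $\partial_+$. The end $\xi\to-\infty$ gives the bound for $\partial_-$ in the same way, since $X_0$ commutes with $\ad E^*$.
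\end{proof}

\begin{prop}\label{bounded}
$|\Phi|\le C\eta^{1/3}$ on $\T^d\times\R$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the maximal interval containing $0$ on which $|\Phi|\le\delta_0$. Take $p=0$, $X_0=\ad E$ and $X=\ad(\Ad(\Psi)E)$. By Lemma~\ref{overlap}, $X$ is well defined off the lines. Property (i) holds because $U^\Psi$ is $\h$-valued, and (ii) follows from \eqref{ends}. Near $\cL_0$,
\[
\Ad(\Psi)E=\Ad(Q)\Big(E_{\mathfrak z}+\tfrac12\sum_{j\in J_0}\beta_j(E)R_j\Big),
\]
where $E_{\mathfrak z}$ is the $\mathfrak z$-component of $E$. Lemmas~\ref{product} and \ref{barrier} give $\|R_j\|\le Cw$. By \eqref{R} and \eqref{match}, $R_j$ has no jump a.e.\ on $\Sigma$. So Lemma~\ref{cauchy} applies with $\cJ=C\eta^{1/3}$, and replacing each $R_j$ by $\widehat R_j$ proves (iii). Now
\[
X^+-X^-=\ad\sum_i2\sinh(\alpha_i\cdot\phi/2)\,e_i,\qquad [\partial_\pm\phi,E]=\sum_i(\alpha_i\cdot\partial_\pm\phi)\,e_i .
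\]
Lemma~\ref{trace} therefore gives $|\Phi|\le C\eta^{1/3}\le\delta_0/2$ on $\mathcal O$, and hence on $\T^d\times\mathcal I$. As $\sup_\theta|\Phi(\theta,t)|$ is continuous in $t$, we conclude that $\mathcal I=\R$.
\end{proof}

\section{Floquet Exponents and Almost Periods}\label{s:floq}

From now on $\mathcal I=\R$ and $\delta=C\eta^{1/3}$.

\subsection{Space-Time Floquet Exponents}
For bounded continuous $f$ on $\T^d\times\R$, let $\Av f$ be a fixed Banach limit of its averages over $\T^d\times[0,n]$. This functional is positive, and $\Av dH=0$ whenever $H$ and $dH$ are bounded and continuous. Put
\[
\Theta(z)=\Av\cD,\qquad \Theta_j(z)=\Av\cD_j .
\]
These are constant one-forms, holomorphic in $z$ off the lines, and we write $\Theta\cdot p$ for the value on $p$. By Lemma~\ref{overlap}, $\Theta$ does not depend on the choice of frame.

\begin{lemma}\label{exponent}
\begin{enumerate}
\item[(a)] For a.e.\ $\xi\in\Sigma$, the limit $\Theta_j(\xi+i0)$ exists and is purely imaginary.
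\item[(b)] $\Re\Theta_j$ is harmonic across each gap $G_k$. On $G_k$,
\[
-2\Im\Theta_j(\xi+i0)=(k\cdot\omega)\,dx+\Omega_{j,k}\,dt,
\]
with a constant $\Omega_{j,k}=\sqrt{m_j^2+(k\cdot\omega)^2}+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\cD_j$ is closed and bounded for fixed $z$. Integrating it around long rectangles shows that the $\theta$-average of its $x$-component does not depend on $t$. Hence $\Re\Theta_{j,x}=L(z)$.

(a) The limits exist a.e., because $\Theta_j$ differs from an entire function by a bounded one. For an unstable solution $u$,
\[
2\Re\cD_j=d\log[u]-d\log(1-|s_+|^2),
\]
and the last term has mean zero. So \eqref{cone} gives $|\Re\Theta_{j,t}|\le C\Re\Theta_{j,x}=CL(z)$. Now use $L(\xi+i0)=0$.

(b) Near a point of a gap, $\Pi_j$ is holomorphic and bounded uniformly in $q$, by Lemma~\ref{product}. Its upper left entry has modulus at least $\frac12$. Thus $s_+$, $\cD_j$ and $\Theta_j$ continue holomorphically from above through the gap, uniformly in $q$.

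On the gap, $|s_+|=1$ and $A$ is $\mathrm{su}(1,1)$-valued, so the Riccati equation becomes $d\arg s_+=-2\Im\cD_j$. For nearby $\xi_1,\xi_2$ the quotient $s_+(q,\xi_1)/s_+(q,\xi_2)$ is uniformly close to $1$, so it has a bounded argument. Hence $\Im\Theta_j$ is constant on the gap, and $\Re\Theta_j$ is harmonic by reflection. The $x$-component of $-2\Im\Theta_j$ is $\rho(\xi)=k\cdot\omega=m\sinh\xi+O(\delta)$. Its $t$-component is $m\cosh\xi+O(\delta)$.
\end{proof}

For empty gaps we put $\Omega_{j,k}=\sqrt{m_j^2+(k\cdot\omega)^2}$.

\subsection{The Corrected Transfer Matrix}
For $q\in\mathcal O$, $p\in\R^2$ and $z$ off the lines, define
\begin{equation}\label{Y}
Y=T\,\Psi e^{-\Theta\cdot p}\Psi^{-1}=\Psi'\exp\Big(\int_q^{q+p}\cD-\Theta\cdot p\Big)\Psi^{-1}.
\end{equation}
It does not depend on the choice of frame. Near $\cL_0$ it factors as
\begin{equation}\label{factor}
Y=Q'e^Z\Big(\prod_{j\in J_0}Y_j\Big)Q^{-1},\qquad
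Y_j=e^{-\Theta_j\cdot p}\,T_j\Pi_j+e^{\Theta_j\cdot p}\,T_j(I-\Pi_j),
\end{equation}
where $Z=\int_q^{q+p}(U^{\mathfrak z}-\Av U^{\mathfrak z})\in\mathfrak z$ is holomorphic across $\cL_0$. The forms $U^{\mathfrak z}$ and $\cD_j$ differ from constant forms by $O(\delta)$. With Lemma~\ref{product}, this gives the crude bounds
\begin{equation}\label{crude}
|Z|\le C|p|,\qquad \|e^{-\Theta_j\cdot p}T_j\Pi_j\|\le Ce^{C|p|}W_j .
\end{equation}
Here and below, $W_j,w_j,\Sigma_j$ denote $W,w,\Sigma$ for the $j$th block. The main step is to remove the dependence on $p$.

\begin{prop}\label{uniform}
For $q\in\mathcal O$, $p\in\R^2$, $0<|y|\le3a/2$ and $j\in J_0$,
\[
\|\Ad e^Z\|\le C,\qquad \|e^{-\Theta_j\cdot p}T_j\Pi_j\|+\|e^{\Theta_j\cdot p}T_j(I-\Pi_j)\|\le Cw_j(\xi).
\]
\end{prop}

\begin{proof}
Let $\varpi_1,\dots,\varpi_r$ be the fundamental weights for $\beta_1,\dots,\beta_r$, and let $\mathsf V_j$ be the irreducible representation with highest weight $\varpi_j$. Off the lines, there is a unique weight $\varpi$ of $\mathsf V_j$ maximizing $\Re\varpi(\Lambda_x(z))$. Let $P_j(z)$ be the orthogonal projection onto its weight line, and put
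\[
K_j(z)=Y\Psi P_j\Psi^{-1}\in\operatorname{End}\mathsf V_j .
\]
This is holomorphic, nonzero and independent of the frame. Its Hilbert--Schmidt norm $\|K_j\|$ is $4ai$-periodic, by \eqref{sym}. On crossing $\cL_0$, the Weyl chamber changes by the product of the reflections in $\beta_j$, $j\in J_0$. This leads to two cases.

\emph{Case 1: $i\in J_1$.} The maximizing weight is $\varpi_i$ on both sides of $\cL_0$, and each $\mathfrak s_j$ acts trivially on its line. So $K_i=e^{\varpi_i(Z)}Q'P_iQ^{-1}$ is holomorphic across $\cL_0$, and
\begin{equation}\label{case1}
\log\|K_i\|=\Re\varpi_i(Z)+O(1).
\end{equation}

\emph{Case 2: $j\in J_0$.} The maximizing weights are $\varpi_j$ above and $\varpi_j-\beta_j$ below. Their lines span a copy of $\C^2$, on which $\mathfrak s_j$ acts in the standard way and the other $\mathfrak s_l$ act trivially. Extending $T_j\Pi_j$ by zero on the orthogonal complement, we get
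\begin{equation}\label{case2}
K_j=e^{\varpi_j(Z)}\,Q'\big(e^{-\Theta_j\cdot p}T_j\Pi_j\big)Q^{-1}.
\end{equation}

Near $\cL_1$ the two cases are exchanged. Let $M_i$ be the supremum of $\log\|K_i\|$ over $\cL_0$ if $i\in J_1$, and over $\cL_1$ if $i\in J_0$. By \eqref{crude} these numbers are finite.

Fix $j\in J_0$. Then $\beta_j=2\varpi_j-\sum_{i\in J_1}c_{ji}\varpi_i$, with $c_{ji}=-\beta_j(\beta_i^\vee)\ge0$. As $\beta_j(Z)=0$, \eqref{case1} gives
\[
\Re\varpi_j(Z)\le\tfrac12\sum_ic_{ji}M_i+C\qquad\text{on }\cL_0 .
\]
For a.e.\ $\xi\in\Sigma_j$ we have $|e^{-\Theta_j\cdot p}|=1$. Moreover $T_j$ preserves the form $[\,\cdot\,]$ and maps $(1,s_+)^\top$ to a multiple of $(1,s_+')^\top$. So \eqref{rl} and Lemma~\ref{product} yield
\[
\|T_j\Pi_j(\xi\pm i0)\|\le\frac2{\sqrt{(1-|s_+|^2)(1-|s_+'|^2)}}\le CW_j(\xi).
\]

The function $f=\|K_j\|^{1/2}$ is smooth and subharmonic off $\Sigma_j+4ai\Z$. Across $\cL_1$ this follows from Case~1, and across the gaps from \eqref{case2} and Lemma~\ref{exponent}(b). By \eqref{crude}, $f^2/W_j$ is bounded for $|y|\le2a$. Thus Proposition~\ref{max} applies with $M=C\exp(\frac12\sum_ic_{ji}M_i)$. Its conclusion on $\cL_1$ is
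\[
2M_j-\sum_{i\ne j}c_{ji}M_i\le C .
\]
By Remark~\ref{lines} the same inequality holds for $j\in J_1$. The matrix of this system is the Cartan matrix of $\g$, whose inverse has positive entries. Hence $M_j\le C$ for all $j$, uniformly in $q$ and $p$.

Proposition~\ref{max} now gives $\|K_j\|\le Cw_j$ for $j\in J_0$, and $\|K_i\|\le C$ on $|y|\le3a/2$ for $i\in J_1$. So $\Re\varpi_i(Z)\le C$ there for $i\in J_1$. Replacing $(q,p)$ by $(q+p,-p)$ changes the sign of $Z$. Hence $|\Re\varpi_i(Z)|\le C$ for $i\in J_1$, and then for all $i$, since $\beta_j(Z)=0$ for $j\in J_0$. This bounds $\Ad e^Z$, and \eqref{case2} bounds $e^{-\Theta_j\cdot p}T_j\Pi_j$.

Finally, the adjugate of $e^{\Theta_j\cdot p}T_j(I-\Pi_j)$ is $e^{\Theta_j\cdot p}T_j^{-1}\Pi_j'$. This is the matrix just estimated, taken at $(q+p,-p)$.
\end{proof}

\subsection{Almost Periods}

\begin{prop}\label{periods}
The estimate \eqref{modulus} holds with $\varsigma=C\eta^{1/3}$.
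\end{prop}

\begin{proof}
Fix $p$, and let $\cJ$ be the right side of \eqref{modulus} with $\varsigma=\eta^{1/3}$. We apply Lemma~\ref{trace} with $X=\Ad Y$ and $X_0=I$. Properties (i) and (ii) follow from \eqref{Y} and \eqref{ends}.

By \eqref{match} and Lemma~\ref{exponent}(a), the two terms of $Y_j$ in \eqref{factor} are exchanged across $\Sigma_j$. So $Y_j$ has no jump a.e.\ on $\Sigma_j$. Across $G_k$ the projection $\Pi_j$ is continuous and $\Theta_j$ changes to $\overline{\Theta_j}$. By Lemma~\ref{exponent}(b) and Proposition~\ref{uniform}, the jump there has norm at most
\[
Cw_j(\xi)\,\big|\sin(\vartheta_{j,k}(p)/2)\big| .
\]
Lemmas~\ref{barrier}(b) and \ref{cauchy} give a holomorphic $\widehat Y_j$ on $|y|<5a/4$ with $\|\widehat Y_j\|\le C$, and with $\|Y_j-\widehat Y_j\|\le C\cJ e^{-2|\xi|}$ for $|y|\ge a/2$.

Since $\det Y_j=1$, we have $|\det\widehat Y_j-1|\le C\cJ e^{-2|\xi|}$ for $|y|\ge a/2$. By the maximum principle for bounded functions in a strip, $|\det\widehat Y_j-1|\le C\cJ\le\frac12$ throughout. Dividing by the square root of the determinant, we may assume that $\widehat Y_j\in\mathrm{SL}_2(\C)$, with the same estimates.

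Replacing each $Y_j$ by $\widehat Y_j$ in \eqref{factor} now proves (iii) with $C\cJ$ in place of $\cJ$, because $\Ad e^Z$ and $Q$ are bounded. Here $X^+-X^-=2\sinh(\frac12\ad(\phi'-\phi))$. So Lemma~\ref{trace} gives $|\Phi'-\Phi|\le C\cJ$ on $\mathcal O$, and by density on $\T^d\times\R$.
\end{proof}

\section{Almost Reducibility and the Spectrum of a Block}\label{s:kam}

Assume the hypotheses of Theorem~\ref{main}. We consider the $x$-equation of one block at $t=0$ and real $\xi$, and write its matrix as
\[
A(\xi)=A_0+F_0,\qquad A_0=-\tfrac{im}2\sinh\xi\,\sigma_3 .
\]
By Proposition~\ref{block}(c), $|F_0|_S\le C\epsilon=:N_0^{-50\tau}$ for all $\xi$. Put $N_n=N_0^{(3/2)^n}$.

\subsection{The KAM Scheme}
A constant matrix $A$ with entries $\mu,\zeta$ as in \eqref{angle} has rotation number $\rho(A)=2\sgn(\mu)\sqrt{(\mu^2-|\zeta|^2)_+}$. Comparison in \eqref{angle} with the constants $\mu\pm C\|F\|_\infty$ gives
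\begin{equation}\label{rotpert}
|\rho(A+F)-\rho(A)|\le C\|F\|_\infty^{1/2}\qquad\text{if }|\zeta|\le1,\ \|F\|_\infty\le2 .
\end{equation}
The next statement is proved in Appendix~\ref{a:kam}.

\begin{prop}\label{kam}
Let $\epsilon$ be small. For every $\xi\in\R$ and $n\ge0$ there are $B_n:\T^d\to\mathrm{PSU}(1,1)$ and $\ell_n\in\Z^d$, with $B_0=I$ and $\ell_0=0$, such that $A(\xi)^{B_n}=A_n+F_n$. The matrix $A_n$ is constant, its off-diagonal entries have modulus at most $1$, and
\[
|F_n|_0\le N_n^{-50\tau},\qquad \|B_n\|_\infty^2\le N_n^{3\tau},\qquad \rho(\xi)=\ell_n\cdot\omega+\rho(A_n+F_n).
\]
Call step $n$ \emph{resonant} if $|\rho(A_n)-k\cdot\omega|<N_n^{-7\tau}$ for some $0<|k|\le N_n$. Such a $k$ is unique.
\begin{enumerate}
\item[(a)] At a resonant step, $\ell_{n+1}=\ell_n+k$ and $A_{n+1}+F_{n+1}=-\frac i2\lambda\sigma_3+O(N_n^{-49\tau})$, with a real constant $|\lambda|<N_n^{-7\tau}$.
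\item[(b)] At any other step, $\ell_{n+1}=\ell_n$, and $B_n^{-1}B_{n+1}-I$ and $A_{n+1}-A_n$ are $O(N_n^{-28\tau})$.
\end{enumerate}
\end{prop}

In particular $|\ell_{n+1}|\le2N_n$. If only finitely many steps are resonant, then $B_n$ converges, and the limit $B$ transforms $A(\xi)$ into a constant $A_\infty$.

The M\"obius action of $B_n^{-1}$ on the unit circle has derivative at least $\|B_n\|_\infty^{-2}$. This gives the following \emph{monotonicity}: if $B_n$ is held fixed, the angular velocity of $A(\xi_1)^{B_n}$ increases in $\xi_1$ at a rate at least $c\|B_n\|_\infty^{-2}$. The same is true for $B$. Consequently,
\begin{equation}\label{near}
\rho(\xi_1)=\ell_n\cdot\omega\quad\Longrightarrow\quad|\xi_1-\xi|\le CN_n^{3\tau}\|A_n+F_n\|_\infty .
\end{equation}

\subsection{Gap Estimates}

\begin{prop}\label{gaps}
The block satisfies \eqref{small} with $\eta=\epsilon^{1/9}$ and \eqref{sep} with $c_*$ independent of $\epsilon$. It is uniformly hyperbolic in its gaps.
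\end{prop}

\begin{proof}
Let $\rho(\xi)=k\cdot\omega$. By \eqref{rotpert}, $|\rho(A_n)-(k-\ell_n)\cdot\omega|\le CN_n^{-25\tau}$. For large $n$ we have $|k-\ell_n|\le N_n$. For such $n$, if $\ell_n\ne k$, step $n$ is resonant and $\ell_{n+1}=k$. If $\ell_n=k$, the step is not resonant, by \eqref{DC}. So there are finitely many resonant steps, and $\ell_n=k$ eventually.

\emph{Lengths.} If no step is resonant, then $k=0$ and $\|A(\xi)\|_\infty\le C\epsilon$, so $\gamma_0\le C\epsilon$. Otherwise let $n$ be the last resonant step. Then $k=\ell_{n+1}$, and $A_{n+1}+F_{n+1}$ has rotation number zero. By Proposition~\ref{kam}(a), its norm is therefore $O(N_n^{-49\tau})$. Now \eqref{near} and $|k|\le2N_n$ give
\[
\gamma_k\le CN_n^{-44\tau}\le CN_0^{-6\tau}\br k^{-38\tau}\le\epsilon^{1/9}\br k^{-38\tau}.
\]

\emph{Hyperbolicity.} We have $\rho(A_\infty)=0$, so the entries of $A_\infty$ satisfy $|\mu|\le|\zeta|$. If $|\mu|=|\zeta|$, the angular velocity \eqref{angle} does not change sign. By monotonicity, $\rho$ then changes as soon as $\xi$ moves in one of the two directions, so $\xi\notin G_k$. Thus $A_\infty$ is hyperbolic for $\xi\in G_k$.

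\emph{Distances.} Let $\xi,\xi_1$ be such that $\mathsf d=\|A(\xi_1)-A(\xi)\|_\infty\in(0,1]$. Take the least $n$ with $N_n^{-50\tau}\le\mathsf d$. Then $\|B_n\|_\infty^2\le\mathsf d^{-1/2}$, so $B_n$ takes both $A(\xi)$ and $A(\xi_1)$ to within $2\mathsf d^{1/2}$ of $A_n$. By \eqref{rotpert}, $|\rho(\xi_1)-\rho(\xi)|\le C\mathsf d^{1/4}$. For $\xi\in G_k$ and $\xi_1\in G_l$ with $l\ne k$, $|l|\le|k|$, it follows from \eqref{DC} that
\[
c\br k^{-4\tau}\le\|A(\xi_1)-A(\xi)\|_\infty\le C\br k\,|\xi_1-\xi| .
\]
This implies \eqref{sep}.
\end{proof}

\subsection{The Reflectionless Property}

\begin{prop}\label{isrefl}
For a.e.\ $\xi\in\Sigma$ we have $L(\xi+i0)=0$ and \eqref{rl}.
\end{prop}

\begin{proof}
Suppose that step $n$ is resonant at $\xi$. By Proposition~\ref{kam}(a) and \eqref{near}, $|\xi-\xi_k^-|\le CN_n^{-5\tau/2}$ for some $|k|\le2N_n$. Since $\sum_nN_n^{d-5\tau/2}<\infty$, almost every $\xi$ has finitely many resonant steps.

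Take such a $\xi\in\Sigma$, different from all the points $\xi_k^\pm$. Then $\rho(\xi)\notin\Z^d\cdot\omega$. After a constant conjugation,
\[
A(\xi)^B=-\tfrac i2\lambda\sigma_3,\qquad \lambda\in\R\setminus(\Z^d\cdot\omega).
\]
Applying the same $B$ at $\xi+iy$ gives $L(\xi+iy)\le C(\xi)y$.

By Fatou's and Fubini's theorems, we may also assume that $s_\pm(\theta,\xi+i0)$ exist for a.e.\ $\theta$. They define invariant line fields. In the frame $B$ these lines are spanned by $(1,\tilde s_+)^\top$ and $(\tilde s_-,1)^\top$, where $|\tilde s_\pm|\le1$ and
\[
\tilde s_\pm(\theta+\omega x)=e^{\pm i\lambda x}\tilde s_\pm(\theta).
\]
Hence all Fourier coefficients of $\tilde s_\pm$ vanish. So for a.e.\ $\theta$ the two lines are spanned by the columns of $B(\theta)\in\mathrm{SU}(1,1)$, which is \eqref{rl}.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{inverse}]
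Part (a) is Proposition~\ref{bounded}. Part (b) follows from Lemma~\ref{exponent}(b) and Proposition~\ref{periods}. For (c), give $\T^\infty$ the metric $\sum_{j,k}\br k^{-10\tau}|\sin((\vartheta_{j,k}-\tilde\vartheta_{j,k})/2)|$, which induces the product topology. By \eqref{modulus}, the rule $(\vartheta_{j,k}(p))\mapsto\Phi(p)$ is a well defined Lipschitz map on a subset of $\T^\infty$. Extend each component to a Lipschitz function on $\T^\infty$. This gives $\mathcal U$, and Bohr almost periodicity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{direct}]
Apply Propositions~\ref{gaps} and \ref{isrefl} to each of the $r$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The constant $c_*$ in Theorem~\ref{direct} does not depend on $\epsilon$. So Theorem~\ref{inverse} applies with $\eta=\epsilon^{1/9}$ once $\epsilon_*$ is small, and $C\eta^{1/3}=C\epsilon^{1/27}\le\epsilon^{1/30}$.
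\end{proof}

\appendix
\section{Proofs of the Perturbative Statements}

\subsection{Proof of Proposition~\ref{block}}\label{a:block}
Let $\chi=\tanh(z/2)$ and write $U^{\exp(\chi\phi/2)}=\Lambda+V$. Then
\[
V_x=-\tfrac12(\phi_t+\chi\phi_x)+\tfrac12e^z\big(e^{(1-\chi)\ad\phi/2}-1\big)E+\tfrac12e^{-z}\big(e^{-(1+\chi)\ad\phi/2}-1\big)E^* .
\]
For $V_t$, exchange $x$ and $t$ and change the sign of the last term. The functions $\chi$, $e^z(1-\chi)$ and $e^{-z}(1+\chi)$ are bounded in the strip, so $V=O(\delta)$.

Up to $O(e^{-|\xi|})$, $V$ is a combination of elements of $\mathfrak a$, of $[\phi,E]$ and of $[\phi,E^*]$. None of these has an $\h$-component. For the commutators this holds because $E,E^*\in\h$. For $\mathfrak a$ it holds because $\ad E^*\ad E$ acts on $\mathfrak a$ as the invertible mass matrix.

Let $\mathfrak m$ be the sum of the root spaces outside $\mathfrak l$, and $P_{\mathfrak m}$ the projection onto it. By Lemma~\ref{levi}, $|\Re\beta(\Lambda_x)|\ge c\cosh\xi$ for these roots. So $D=\partial_x-\ad\Lambda_x$ has an inverse of norm at most $C/\cosh\xi$ on $C(\T^d,\mathfrak m)$, and likewise in the norm $|\cdot|_S$. Put
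\[
Q=e^{\chi\phi/2}e^X,\qquad X=D^{-1}\Xi .
\]
By \eqref{gauge}, $U_x^Q$ is $\mathfrak l$-valued exactly when
\[
\Xi=P_{\mathfrak m}\big(e^{-\ad X}V_x+(1-\mathcal E(X))\Xi\big).
\]
For small $\delta$ the right side is a contraction on a fixed small ball. The solution obeys $\Xi=O(\delta)$ and $X=O(\delta/\cosh\xi)$. It is holomorphic in $z$ and $C^1$ in $t$, and it respects $\sharp$ by uniqueness. Under the hypotheses of Theorem~\ref{main} we have $s>S+1+d$, so $|V_x|_S\le C\epsilon$ at $t=0$. The same contraction in $|\cdot|_S$ then proves (c).

The $\mathfrak m$-component of the zero curvature equation for $U^Q$ reads
\[
D(P_{\mathfrak m}U_t^Q)=[U_x^Q-\Lambda_x,P_{\mathfrak m}U_t^Q].
\]
Since $U_x^Q-\Lambda_x=O(\delta)$, this forces $P_{\mathfrak m}U_t^Q=0$. By \eqref{gauge}, the $\mathfrak m$-valued function $\partial_tX-[\Lambda_t,X]$ is therefore $O(\delta)$ as well. We conclude that
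\[
U^Q-\Lambda=V-(dX-[\Lambda,X])+O(\delta^2/\cosh\xi),
\]
where the middle term is $O(\delta)$ and lies in $\mathfrak m$. This proves (a) and (b).\qed

\subsection{Proof of Proposition~\ref{kam}}\label{a:kam}
We argue by induction, with the additional hypothesis $|F_n|_S\le N_n^{300\tau}$. Write $N=N_n$, and split $F_n=F^\le+F^>$ into the Fourier modes $|l|\le N$ and $|l|>N$. Then $|F^>|_0\le N^{-100\tau}$. A resonant $k$ is unique by \eqref{DC}.

If the step is not resonant, put $P=I$. If it is resonant, then $|\rho(A_n)|\ge cN^{-\tau}$. With $\mu,\zeta$ the entries of $A_n$, there is $P_0\in\mathrm{SU}(1,1)$ such that
\[
P_0^{-1}A_nP_0=-\tfrac i2\rho(A_n)\sigma_3,\qquad \|P_0\|^2=\frac{|\mu|+|\zeta|}{\sqrt{\mu^2-|\zeta|^2}}\le1+\frac4{|\rho(A_n)|}\le CN^\tau .
\]
Put $P=P_0\exp(-\frac i2k\cdot\theta\,\sigma_3)$. This turns $A_n$ into $-\frac i2\lambda\sigma_3$ with $\lambda=\rho(A_n)-k\cdot\omega$, and it lowers rotation numbers by $k\cdot\omega$.

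In both cases $(A_n+F_n)^P=\tilde A+\tilde F^\le+\tilde F^>$, where $\tilde A$ is constant and $\tilde F^\le$ is a trigonometric polynomial of degree at most $2N$. Moreover
\[
|\tilde F^\le|_0\le CN^{-49\tau},\qquad |\tilde F^>|_0\le CN^{-99\tau},\qquad |\tilde F^\le|_S+|\tilde F^>|_S\le CN^{401\tau}.
\]
The eigenvalues of $\ad\tilde A$ have imaginary parts $0,\pm\rho(\tilde A)$. For every nonzero mode $l$ of $\tilde F^\le$, they have distance at least $N^{-7\tau}$ from $il\cdot\omega$. The matrix $\tilde A$ is unitarily equivalent to a triangular matrix with off-diagonal entry of modulus at most $2$. Hence $\|(il\cdot\omega-\ad\tilde A)^{-1}\|\le CN^{21\tau}$, however large $\tilde A$ is.

Let $\bar F$ be the mean of $\tilde F^\le$. We can thus solve $\partial_xX-[\tilde A,X]=\tilde F^\le-\bar F$ by an $\mathrm{su}(1,1)$-valued trigonometric polynomial with $|X|_0\le CN^{-28\tau}$ and $|X|_S\le CN^S$. Set $B_{n+1}=B_nPe^X$ and $A_{n+1}=\tilde A+\bar F$. By \eqref{gauge},
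\[
F_{n+1}=\tilde F^>+(e^{-\ad X}-1)(\tilde F^\le+\tilde F^>)-(\mathcal E(X)-1)(\tilde F^\le-\bar F).
\]
Expand the power series and use $\br{l_1+\dots+l_i}^S\le i^S(\br{l_1}^S+\dots+\br{l_i}^S)$. For large $N_0$ we obtain
\begin{gather*}
|F_{n+1}|_0\le CN^{-77\tau}\le N_{n+1}^{-50\tau},\qquad |F_{n+1}|_S\le CN^{401\tau}\le N_{n+1}^{300\tau},\\
\|B_{n+1}\|_\infty^2\le CN^{4\tau}\le N_{n+1}^{3\tau}.
\end{gather*}
The off-diagonal entries of the constant part grow by at most $CN^{-49\tau}$ at each step, so they stay below $1$. The factor $e^X$ does not change rotation numbers. Statements (a) and (b) follow from the construction.\qed

\end{document}
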